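\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{The rank and the number of new $n$-regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is $n$-regular if it satisfies the local-global principle for representations of forms of rank $n$. It is new if no proper subform represents the same forms of rank $n$. For $n\ge 2$, the primitive new $n$-regular forms are known to fall into finitely many classes. In this article we determine how their rank and their number grow with $n$. The largest rank is $n^{(1/2+o(1))n^2}$, and so is the logarithm of the number of classes. For the proof, we establish an analogue of the fifteen theorem in every large rank: a form is $n$-universal as soon as it represents all forms of rank $n$ with discriminant at most $(C\sqrt n\log n)^n$. Here $\sqrt n$ is best possible up to logarithmic factors, and a smallest $n$-universality criterion set also has $n^{(1/2+o(1))n^2}$ elements.
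\end{abstract}
\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{i,j=1}^k a_{ij}x_ix_j\qquad (a_{ij}=a_{ji}\in\z)
$$
be a positive definite quadratic form. For $n\le k$, let $Q_n(f)$ be the set of forms of rank $n$ represented by $f$. The form $f$ is called {\it $n$-regular} if $Q_n(f)$ contains every positive definite form of rank $n$ that is locally represented by $f$. It is called {\it $n$-universal} if $Q_n(f)$ contains every positive definite integral form of rank $n$. Adding variables to an $n$-universal form produces $n$-regular forms of arbitrarily large rank. One therefore studies the {\it new} $n$-regular forms, which are those having no proper subform $g$ with $Q_n(g)=Q_n(f)$.

Chan, Earnest and Oh \cite{CEO} proved that for each $n\ge2$ the primitive new $n$-regular forms make up finitely many classes. This fails for $n=1$, but M.~Kim and Oh \cite{KO} showed that the rank is still bounded in that case. Hence we may define, for $n\ge 2$,
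\begin{align*}
R(n)&=\text{the largest rank of a new $n$-regular form},\\
\nu(n)&=\text{the number of classes of primitive new $n$-regular forms}.
\end{align*}
The argument of \cite{KO} rests on the finiteness theorem of B.~M.~Kim, M.-H.~Kim and Oh \cite{KKO}. By that theorem, there is a finite set of forms of rank $n$ such that any form representing all of its members is $n$-universal. Such a set is called an {\it $n$-universality criterion set}, and we write $\gamma(n)$ for the least cardinality of one. The fifteen theorem of Conway and Schneeberger (see \cite{Bh}) gives a criterion set for $n=1$, and criterion sets for $n=2$ and $n=8$ were found in \cite{KKO2} and \cite{Oh1}. See \cite{EKK}, \cite{KLO} and \cite{Ko} for further results. As is pointed out in \cite{KO}, the finiteness theorem comes with no bound.

Oh \cite{Oh2} proved that for $n\ge 27$, a primitive $n$-regular form is either $n$-universal, or is even and represents all even forms of rank $n$. He deduced that its rank is at least exponential in $n$. Park, Visser, Yatsyna and Yoon \cite{PVYY} showed that the {\it least} rank of an $n$-universal form is $n^{(1/4+o(1))n^2}$. This is also a lower bound for $R(n)$ and $\gamma(n)$. We know of no upper bound in the literature for the growth of $R(n)$, $\nu(n)$ or $\gamma(n)$.

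The purpose of this article is to determine the growth of all three quantities. We prove in Theorem \ref{thmmain} that each of
$$
\log R(n),\qquad \log\gamma(n),\qquad \log\log\nu(n)
$$
is equal to
$$
\tfrac12n^2\log n+O(n^2\log\log n),
$$
and that the same estimate holds for the logarithm of the rank of almost every new $n$-regular form. Thus the typical rank is roughly the square of the least rank of an $n$-universal form. The results concern large $n$. They give no numerical bound in the case $n=1$ treated in \cite{KO}.

The upper bounds come from Theorem \ref{thmcrit}, which says that the forms of rank $n$ with discriminant at most
$$
(C\sqrt n\log n)^n
$$
constitute a criterion set. It holds for even forms as well. To prove it, we split off from a given form a controlled number of semidefinite forms, until the remainder has small discriminant. Each form split off is represented by so many indecomposable unimodular forms that all the pieces can be placed orthogonally to one another.

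The lower bounds come from Theorem \ref{thmind}. It produces $n^{(1/2+o(1))n^2}$ forms of one prime discriminant, of size about $(c\sqrt n/\log n)^n$, that are not sums of two nonzero semidefinite integral forms. Forms with this last property were studied by Mordell \cite{Mo}, Erd\H os and Ko \cite{EK} and Plesken \cite{Pl}, and their relevance to criterion sets was noticed by Kominers \cite{Ko}. Both halves of the proof use two deep results from the geometry of numbers: the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, and the recent proof by Chen and Yuan \cite{CY} of Bost's conjecture on tensor products.

From now on we use the language of lattices. A {\it lattice} $\Lambda$ is a discrete subgroup of a Euclidean space with inner product $B$, and $Q(\mathbf x)=B(\mathbf x,\mathbf x)$ is the {\it norm} of $\mathbf x$. It is a {\it $\z$-lattice} if $B(\Lambda,\Lambda)\subseteq\z$. A $\z$-lattice is {\it primitive} if these inner products generate $\z$, and {\it even} if all its norms are even. We write $d\Lambda$ for the determinant of a Gram matrix, $\min(\Lambda)$ for the least nonzero norm, $\Lambda^{\#}$ for the dual lattice and $O(\Lambda)$ for the isometry group. The lattice obtained by multiplying $B$ by $b$ is $\Lambda^{(b)}$, and $I_m$ is the lattice with identity Gram matrix of size $m$. The {\it mass} of a finite set $\mathcal A$ of isometry classes is
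$$
w(\mathcal A)=\sum_{L\in\mathcal A}|O(L)|^{-1}.
$$

By a {\it semidefinite form} on a $\z$-lattice $N$ we mean a positive semidefinite quadratic form $A$ on the group $N$ whose symmetric matrix is integral. Dividing $N$ by the radical of $A$ gives a $\z$-lattice, which we call the {\it type} of $A$. We say that $A$ is represented by $L$ if its type is. We call $A$ a {\it part} of $N$ if $A\neq0$ and $A(\mathbf x)\le Q(\mathbf x)$ for all $\mathbf x\in N$. If $Q$ is the only part of $N$, then $N$ is {\it additively indecomposable}. The word ``indecomposable'' alone refers to orthogonal sums.

All implied constants are absolute, and $n$ is always assumed to be sufficiently large. The volume of the unit ball in $\rr^k$ is $\omega_k$, and we put
$$
\mu_k=\prod_{i=1}^k\pi^{-i/2}\,\Gamma(i/2).
$$
By Stirling's formula, for $k\ge2$,
\begin{equation}\label{stirling}
\begin{aligned}
\log\mu_k&=\frac{k^2}4\Big(\log\frac k{2\pi}-\frac32\Big)+O(k\log k),\\
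\log\omega_k&=\frac k2\log\frac{2\pi e}k+O(\log k).
\end{aligned}
\end{equation}
For the basic theory of $\z$-lattices, we refer to \cite{Ki} and \cite{OM}.

\section{Counting lattices and lattice vectors}

For a nonzero lattice $\Lambda$, we define
$$
\delta(\Lambda)=\min\{(dK)^{1/\rank K}: K\text{ is a nonzero sublattice of }\Lambda\}.
$$
We call $\Lambda$ {\it semistable} if the minimum is attained at $K=\Lambda$. The dual of a semistable lattice is semistable. By Minkowski's theorem, any sublattice $K$ of $\Lambda$ of rank $k\ge1$ satisfies
\begin{equation}\label{mink}
\min(\Lambda)\le k\,(dK)^{1/k}.
\end{equation}
We put $t_m=10(\log m+2)$.

\begin{thm}[Regev and Stephens-Davidowitz \cite{RS}]\label{thmRS}
If $\Lambda$ is a lattice of rank $m$ with $\delta(\Lambda)\ge1$, then $\sum_{\mathbf x\in\Lambda}e^{-\pi t_m^2Q(\mathbf x)}\le\frac32$.
\end{thm}

After scaling, it follows that for any lattice $\Lambda$ of rank $m$,
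\begin{equation}\label{count}
|\{\mathbf x\in\Lambda:Q(\mathbf x)\le b\}|\le\tfrac32\exp\big(\pi t_m^2b/\delta(\Lambda)\big).
\end{equation}

\begin{thm}[Chen and Yuan \cite{CY}]\label{thmCY}
The tensor product of two semistable lattices is semistable.
\end{thm}

Any lattice $\Lambda$ has a canonical filtration whose successive quotients $\Lambda_i$ are semistable and satisfy $\delta(\Lambda_i)\ge\delta(\Lambda)$ (see \cite{Gr}). Then $\Lambda\otimes\Lambda$ has a filtration with quotients $\Lambda_i\otimes\Lambda_j$. The discriminant of a sublattice is at least the product of the discriminants of the sublattices that it induces in these quotients. Hence Theorem \ref{thmCY} gives
\begin{equation}\label{tensor}
\delta(\Lambda\otimes\Lambda)\ge\delta(\Lambda)^2.
\end{equation}
When $\Lambda$ spans $\rr^m$, we regard $\Lambda\otimes\Lambda$ as a lattice in $M_m(\rr)$, with norm $Q(T)=\tr(TT^t)$. The operator norm of a matrix $T$ is denoted by $\|T\|$.

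\begin{lem}\label{lemmass}
Let $k\ge3$, and let $\mathcal C_k(d)$ be the set of classes of $\z$-lattices of rank $k$ and discriminant $d$. Then
$$
w(\mathcal C_k(d))=O\big(\mu_kd^{(k+7)/2}\big)\quad\text{and}\quad|\mathcal C_k(d)|\le\mu_kd^{(k+7)/2}k^{O(k)}.
$$
\end{lem}

\begin{proof}
By the Minkowski--Siegel formula \cite{Si1}, the genus of a Gram matrix $S$ of determinant $d$ has mass $2\mu_kd^{(k+1)/2}\prod_\ell\alpha_\ell(S)^{-1}$. Here $\ell$ runs over the primes, and for large $r$,
$$
\alpha_\ell(S)=\tfrac12\,\ell^{-rk(k-1)/2}\,|\{X\in M_k(\z/\ell^r\z):X^tSX=S\}|.
$$
Counting the orbit of $S$ modulo $\ell^r$ shows that its $GL_k(\z_\ell)$-orbit has measure
$$
\frac1{2\alpha_\ell(S)}\prod_{i=1}^k(1-\ell^{-i})\ge\frac1{8\alpha_\ell(S)}
$$
in the probability space of symmetric matrices over $\z_\ell$. So the sum of $\alpha_\ell^{-1}$ over all classes over $\z_\ell$ is at most $8$.

If $\ell\nmid2d$, then only one class over $\z_\ell$ occurs, and the orders of the finite orthogonal groups give $\alpha_\ell^{-1}\le1+O(\ell^{-2})$. Since $\prod_{\ell\mid2d}8\le8d^3$, the first estimate follows. The second follows from Minkowski's bound $k^{O(k)}$ for the order of a finite subgroup of $GL_k(\z)$.
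\end{proof}

\begin{lem}\label{lemJL}
Let $r,b\ge3$. The number of classes of $\z$-lattices of rank at most $r$ that are generated by vectors of norm at most $b$ is at most $\exp\big(r(b\log r)^{O(1)}\big)$.
\end{lem}

\begin{proof}
A maximal independent set of the generators spans a sublattice of discriminant at most $b^r$, hence of index at most $b^{r/2}$. Adjoining a generator outside a sublattice at least halves its index. So the lattice is generated by $s=\lceil r(1+\log_2b)\rceil$ vectors of norm at most $b$, some of which may be zero. Its class is determined by their inner products.

By the Johnson--Lindenstrauss lemma \cite{JL}, there are $s$ vectors in $\rr^m$, with $m=O(b^2\log s)$, having the same inner products up to an error of $1/10$. Rounding their coordinates to multiples of $1/(100bm)$ adds an error of less than $1/10$. The original inner products are integers, so they are determined by the rounded vectors. There are at most $(O(b^2m))^{ms}$ possibilities for the latter.
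\end{proof}

We will also use the standard fact that a lattice of rank $m$ containing $m$ independent vectors of norm at most $b$ has a basis of vectors of norm at most $m^2b$.

\section{An $n$-universality criterion}

Throughout this section, we put
$$
j=\lceil n^{3/4}\rceil\quad\text{and}\quad k_0=n-j-18.
$$

\begin{lem}\label{lemsub}
There is an absolute constant $C_1\ge 1$ with the following property. If $N$ is a $\z$-lattice of rank $r$, where $1\le r\le n$, and $dN\ge(C_1\sqrt n\log n)^r$, then there is a semidefinite form $A$ of rank at most $k_0$ such that $8A$ is a part of $N$.
\end{lem}

\begin{proof}
Put $a=(dN)^{1/r}$. Let $K$ be any lattice of rank $k\ge2$, and let $\mathbf z$ be a minimal vector of $K^{\#}$. Then $K'=K\cap\mathbf z^{\perp}$ has discriminant $Q(\mathbf z)\,dK$. By \eqref{mink},
$$
(dK')^{1/(k-1)}\le k^{1/(k-1)}(dK)^{1/k}.
$$
Starting from $N^{\#}$, we repeat this step until the rank is at most $k_0$. The total factor lost is at most $n^{(j+18)/k_0}\le2$. Passing to a sublattice that attains $\delta$, we obtain a semistable sublattice $K$ of $N^{\#}$ of rank $m\le k_0$ with $\delta(K)\le2/a$. In particular, $\delta(K^{\#})\ge a/2$.

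Identify the real span of $K$ with $\rr^m$, and let $\Omega=K\otimes K\subset M_m(\rr)$. By \eqref{tensor}, $\delta(\Omega^{\#})\ge a^2/4$. Put $s=2t_{m^2}/a$ and
$$
\rho(Z)=\sum_{X\in\Omega+Z}e^{-\pi Q(X)/s^2}\qquad(Z\in M_m(\rr)).
$$
By Poisson summation and Theorem \ref{thmRS}, every value of $\rho$ lies between $\frac12$ and $\frac32$ times $s^{m^2}(d\Omega)^{-1/2}$.

We now use the usual tail estimate for a discrete Gaussian (see \cite{Ba}, \cite{MP}). Let $Z=-\frac1{32}I$, where $I$ is the identity matrix. Choose $X\in\Omega+Z$ at random, with probability $e^{-\pi Q(X)/s^2}/\rho(Z)$. Completing the square gives, for any $V\in M_m(\rr)$,
$$
\mathbb E\,e^{B(X,V)}=e^{s^2Q(V)/4\pi}\,\frac{\rho(Z-s^2V/2\pi)}{\rho(Z)}\le3e^{s^2Q(V)/4\pi}.
$$
Hence, for unit vectors $\xi,\eta\in\rr^m$, the probability that $\xi^tX\eta\ge2s\sqrt m$ is at most $3e^{-4\pi m}$. The unit sphere has a $\frac14$-net with at most $9^m$ points, and $\|X\|$ is at most twice the maximum of $\xi^tX\eta$ over this net. Since $3\cdot81^me^{-4\pi m}<1$, there is a $T\in\Omega$ with
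$$
\big\|T-\tfrac1{32}I\big\|\le4s\sqrt m=\frac{8t_{m^2}\sqrt m}a\le\frac1{64},
$$
provided that $C_1$ is large enough.

The eigenvalues of $T+T^t$ therefore lie between $\frac1{32}$ and $\frac3{32}$. Write $T+T^t=\sum a_{il}\,\mathbf y_i\otimes\mathbf y_l$, where $\{\mathbf y_i\}$ is a basis for $K$ and $a_{il}=a_{li}\in\z$. Then
$$
A(\mathbf x)=\sum_{i,l}a_{il}B(\mathbf x,\mathbf y_i)B(\mathbf x,\mathbf y_l)
$$
is a semidefinite form on $N$ of rank $m$, and $8A(\mathbf x)\le Q(\mathbf x)$.
\end{proof}

\begin{lem}\label{lemhost}
Let $K$ be a $\z$-lattice of rank $k\le n-18$. Then $K^{(8)}$ is represented by an indecomposable even unimodular $\z$-lattice of rank at most $n$.
\end{lem}

\begin{proof}
Let $m$ be the multiple of $8$ with $k+3\le m\le k+10$. By the Hasse--Minkowski theorem, the even lattice $K^{(2)}$ embeds in the rational span of the orthogonal sum of $m/8$ copies of $E_8$. All maximal even lattices on this space lie in one genus. So $K^{(2)}$ is contained in an even unimodular lattice $M$ of rank $m$. Let $M_1,\dots,M_s$ be the indecomposable components of $M$.

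We connect the components by Kneser's neighbor construction. The form $\frac12Q$ on $M_i/2M_i$ is isotropic, so there is a $\mathbf v_i\in M_i-2M_i$ with $Q(\mathbf v_i)\equiv0\pmod4$. In $E_8=D_8+\z(\frac12,\dots,\frac12)$, the vectors $(2,0,\dots,0)$ and $(1,-1,\dots,-1)$ have norms $4$ and $8$. They lie in the same nonzero class modulo $2E_8$. Let $\mathbf v_0$ be the one for which $\mathbf v=\mathbf v_0+\mathbf v_1+\dots+\mathbf v_s$ has norm divisible by $8$. Put
$$
P=\{\mathbf x\in E_8\perp M:B(\mathbf x,\mathbf v)\in2\z\}\quad\text{and}\quad U=P+\z\tfrac{\mathbf v}2.
$$
Then $U$ is even unimodular of rank $m+8\le n$. It contains $2M$, and so it represents $K^{(8)}$. It also contains $D_8$.

As $D_8$ is generated by a connected set of roots, it lies in one component of $U$. Let $U'$ be the sum of the other components. Then $U'\subset\q M$. Every vector in $U-P$ has a nonzero projection to $\q E_8$, so $U'\subseteq P\cap M$. Being unimodular, $U'$ splits $M$, and hence it is a sum of some of the $M_i$. But no $M_i$ lies in $P$, because $\mathbf v_i\notin2M_i$. Therefore $U'=0$.
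\end{proof}

\begin{lem}\label{lemavoid}
Let $A$ be a semidefinite form of rank at most $k_0$. Let $\mathcal F$ be a set of at most $4^n$ $\z$-lattices, each of rank at most $n$. Then $8A$ is represented by an indecomposable even unimodular $\z$-lattice of rank at most $n$ that is not isometric to any member of $\mathcal F$.
\end{lem}

\begin{proof}
Consider the $2^{j(j-1)/2}$ symmetric matrices $J$ of size $j$ whose diagonal entries are $b=\lceil3\sqrt j\rceil$ and whose other entries are $\pm1$. A random symmetric sign matrix of size $j$ has operator norm $(2+o(1))\sqrt j$ with probability tending to $1$ (see \cite{FK}). So at least half of these $J$ are positive definite.

A $\z$-lattice has $\delta\ge1$. Hence by \eqref{count}, each member of $\mathcal F$ has at most $\exp(O(\sqrt j\log^2n))$ vectors of norm $8b$. The number of $J$ such that $8J$ is the Gram matrix of $j$ vectors in a member of $\mathcal F$ is therefore at most
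$$
4^n\exp\big(O(j^{3/2}\log^2n)\big)=\exp\big(o(j^2)\big).
$$
Thus there is a $\z$-lattice $J$ of rank $j$ such that no member of $\mathcal F$ represents $J^{(8)}$. Now apply Lemma \ref{lemhost} to the orthogonal sum of $J$ and the type of $A$.
\end{proof}

Let $\mathcal S_n$ be the set of classes of $\z$-lattices $N$ of rank $n$ with
$$
dN\le(2C_1\sqrt n\log n)^n.
$$
By Lemma \ref{lemmass} and \eqref{stirling},
\begin{equation}\label{sizeS}
\log|\mathcal S_n|\le\tfrac12n^2\log n+\tfrac12n^2\log\log n+O(n^2).
\end{equation}

\begin{thm}\label{thmcrit}
A $\z$-lattice that represents all members of $\mathcal S_n$ is $n$-universal. A $\z$-lattice that represents all even members of $\mathcal S_n$ represents all even $\z$-lattices of rank $n$.
\end{thm}

\begin{proof}
We prove the two statements together. Let $L$ satisfy the hypothesis. By adding orthogonal copies of $\langle2\rangle$, we see that $L$ represents every (even) $\z$-lattice $K$ with
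\begin{equation}\label{small}
\rank K\le n\quad\text{and}\quad dK\le(C_1\sqrt n\log n)^n.
\end{equation}
Let $\mathcal U$ be the set of classes of indecomposable even unimodular lattices of rank at most $n$. As in \cite{Oh1}, we use the fact that a unimodular sublattice splits $L$. By the uniqueness of the decomposition into indecomposable components,
$$
L=L_0\perp\mathop{\perp}_{U\in\mathcal U}U
$$
for some $L_0$.

Let $N$ be an (even) $\z$-lattice of rank $n$. Subtract from its quadratic form expressions $8\lambda^2$, where $\lambda$ is a nonzero integral linear form, for as long as the result stays semidefinite. By \cite{BCIL}, a sum of squares of integral linear forms in $n$ variables is a sum of $e^{O(\sqrt n)}$ such squares. So the total that has been subtracted can be rewritten with at most $2^n$ terms $8\lambda^2$.

Let $K_1$ be the type of the remainder. If $\mathbf y\in K_1^{\#}$ were nonzero with $Q(\mathbf y)\le\frac18$, then $8B(\cdot,\mathbf y)^2$ could still be subtracted. Hence $K_1=0$ or $\min(K_1^{\#})>\frac18$. By Banaszczyk's transference theorem \cite{Ba}, $K_1$ has a maximal independent set of vectors of norm at most $8n^2$. So it has a basis of vectors of norm at most $8n^4$. The trace of its Gram matrix in this basis is at most $8n^5$.

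Next, subtract from the form of $K_1$ nonzero forms $8A$, with $A$ semidefinite of rank at most $k_0$, for as long as the result stays semidefinite. Each step lowers the trace by at least $8$, so there are at most $n^5$ steps. By Lemma \ref{lemsub}, the type $K_2$ of the final remainder satisfies \eqref{small}. It is even if $N$ is even. It is generated by vectors whose norms add up to at most $8n^5$.

Pulling everything back to $N$, we have
$$
Q=A_0+8A_1+\dots+8A_s\quad\text{on }N,\qquad s\le2^n+n^5,
$$
where $A_0$ has type $K_2$ and the other $A_i$ have rank at most $k_0$. Choose a linear map $\sigma_0:N\to L$ with $Q\circ\sigma_0=A_0$. Its image has a nonzero projection to at most $8n^5$ of the summands $U$. By Lemma \ref{lemavoid}, we may choose, one after another, distinct $U_1,\dots,U_s\in\mathcal U$ other than these, and linear maps $\sigma_i:N\to U_i$ with $Q\circ\sigma_i=8A_i$. The images of $\sigma_0,\dots,\sigma_s$ are mutually orthogonal. Therefore $\sigma_0+\dots+\sigma_s$ is a representation of $N$ by $L$.
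\end{proof}

\section{Additively indecomposable $\z$-lattices of prime discriminant}

Let $c_0$ be a small positive absolute constant, to be chosen in the proof of Theorem \ref{thmind}. By Bertrand's postulate, we may fix an odd prime $p$ such that $a=p^{1/n}$ satisfies
\begin{equation}\label{choicep}
\frac{c_0\sqrt n}{2\log n}\le a\le\frac{c_0\sqrt n}{\log n}.
\end{equation}
Note that any bounded power of $p$ is $n^{O(n)}$.

Let $\mathcal N$ be the set of classes of $\z$-lattices $N$ of rank $n$ and discriminant $p$ for which there is a vector $\mathbf y\in N^{\#}$ with
$$
Q(\mathbf y)\equiv-1/p\pmod\z.
$$
This set is a union of genera. The vector $\mathbf y$ generates $N^{\#}/N$, and its class modulo $N$ is unique up to sign. A lattice in $\mathcal N$ is not properly contained in any $\z$-lattice of rank $n$.

\begin{lem}\label{lemglue}
Let $N\in\mathcal N$, and let $t$ be an integer with $1\le t<p$. Up to isometry, exactly one $\z$-lattice $H_t(N)$ of rank $n+1$ and discriminant $t^2$ represents $N$. Furthermore,
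\begin{equation}\label{weights}
\sum_{U\in\gen(I_{n+1})}\frac{|\{\mathbf v\in U:Q(\mathbf v)=p,\ U\cap\mathbf v^{\perp}\simeq N\}|}{|O(U)|}=\frac2{|O(N)|},
\end{equation}
where the sum is over classes.
\end{lem}

\begin{proof}
If such a lattice contains $N$, then it has the form $N+\z(u\mathbf y+\mathbf z)$, where $u\in\z$, the vector $\mathbf z$ is orthogonal to $N$, and $Q(\mathbf z)=t^2/p$. This lattice is integral if and only if $u\equiv\pm t\pmod p$. The two signs are exchanged by $\mathbf z\mapsto-\mathbf z$. This proves the first assertion.

For $t=1$, put $\mathbf v=p\mathbf z$. Then $U=H_1(N)$ is unimodular and contains the vector $\mathbf v$ of odd norm $p$, so $U\in\gen(I_{n+1})$. The pair $(U,\mathbf v)$ is determined by $N$ up to isometry. Its isometry group is the stabilizer of $\mathbf y+N$ in $O(N)$, which has index $2$. This gives \eqref{weights}.
\end{proof}

The orthogonal complement of any vector of norm $p$ in any $U\in\gen(I_{n+1})$ belongs to $\mathcal N$. Let $r(p)$ be the number of such vectors, averaged over $\gen(I_{n+1})$ with the weights $|O(U)|^{-1}$. The singular series for sums of $n+1$ squares is $1+o(1)$, so Siegel's formula gives
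\begin{equation}\label{rp}
r(p)=(1+o(1))\frac{\mu_n}{\mu_{n+1}}\,p^{(n-1)/2}.
\end{equation}
The mass of $\gen(I_{n+1})$ is $\mu_{n+1}e^{O(n)}$, by the explicit formulas in \cite[Chapter 16]{CS}. Summing \eqref{weights} over $N$, we obtain
\begin{equation}\label{massN}
w(\mathcal N)\ge\mu_np^{n/2}n^{-O(n)}.
\end{equation}
In this section, {\it almost all} $N\in\mathcal N$ means all $N$ outside a subset of mass $o(w(\mathcal N))$ as $n\to\infty$.

\begin{lem}\label{lemdualmin}
Almost all $N\in\mathcal N$ satisfy $\min(N^{\#})>n/(20a)$.
\end{lem}

\begin{proof}
The $\z$-lattice $M=(N^{\#})^{(p)}$ has discriminant $p^{n-1}$. It is unimodular at every prime $\ell\ne p$. At $p$, it is the orthogonal sum of a unimodular lattice of rank $1$ and a $p\z_p$-modular lattice. By Siegel's formula, the average number of representations of a positive integer $b$ by $\gen(M)$ is
$$
\frac n2\,\omega_nb^{n/2-1}p^{-(n-1)/2}\prod_\ell\sum_{i\ge0}G(\ell^i),
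$$
where
$$
G(q)=q^{-n}\sum_{h\in(\z/q\z)^{\times}}\ \sum_{\mathbf x\in M/qM}\exp\Big(2\pi\sqrt{-1}\,\frac{h(Q(\mathbf x)-b)}q\Big).
$$
The usual bounds for Gauss sums give $|G(\ell^i)|\le\ell^{i-in/2}$ for $\ell\nmid2p$, and $|G(\ell^i)|\le\ell^{i-(i-1)n/2}$ for $\ell\mid2p$ and $i\ge1$. Moreover, $1+G(p)$ is the number of solutions of a congruence $\epsilon x^2\equiv b\pmod p$ with $p\nmid\epsilon$, so it is at most $2$. Hence the product over $\ell$ is $O(1)$.

Now sum over $b\le pn/(20a)$. In each genus in $\mathcal N$, the average number of nonzero vectors of $N^{\#}$ with norm at most $n/(20a)$ is
$$
O\big(n\,\omega_n(n/20)^{n/2}\big)=n^{O(1)}(2\pi e/20)^{n/2}=o(1).\qedhere
$$
\end{proof}

\begin{lem}\label{lemlowrank}
Almost all $N\in\mathcal N$ have no part of rank at most $n/3$.
\end{lem}

\begin{proof}
Suppose that $N$ has a part of rank $k\le n/3$. Write it as
$$
\sum_{i,l=1}^k a_{il}B(\mathbf x,\mathbf y_i)B(\mathbf x,\mathbf y_l),
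$$
where $(a_{il})$ is integral and positive definite, and $\mathbf y_1,\dots,\mathbf y_k$ is a basis for a direct summand $K$ of $N^{\#}$. The eigenvalues of the product of $(a_{il})$ and $(B(\mathbf y_i,\mathbf y_l))$ are at most $1$. Hence $dK\le1$. By \eqref{mink} and Lemma \ref{lemdualmin}, we may assume that $k>n/(20a)\ge\sqrt n$.

Write $N=U\cap\mathbf v^{\perp}$ as in Lemma \ref{lemglue}. The lattice $N\cap K^{\perp}$ is a direct summand of the group $U$, and its discriminant is $p\,dK\le p$. Let $F$ be its orthogonal complement in $U$. Then $F$ is a direct summand of rank $m=k+1$, it contains $\mathbf v$, and $dF\le p$. We bound the number of such pairs $(F,\mathbf v)$.

By Siegel's formula for primitive representations (see \cite{Ki}), the average number of primitive representations of a given $F$ by $\gen(I_{n+1})$ is
$$
\frac{\mu_{n+1-m}}{\mu_{n+1}}\,(dF)^{(n-m)/2}\prod_\ell\beta_\ell.
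$$
Here $\beta_\ell$ is the density, at a Gram matrix of $F$, of the map $X\mapsto X^tX$ on the primitive matrices in $M_{n+1,m}(\z_\ell)$.

For odd $\ell$, this density may be computed modulo $\ell$. We drop the primitivity condition and expand in additive characters. There are at most $2\ell^{im}$ symmetric matrices of size $m$ and rank $i$ over $\z/\ell\z$, and each contributes at most $\ell^{-i(n+1)/2}$. Thus
$$
\beta_\ell\le1+2\sum_{i\ge1}\ell^{-i((n+1)/2-m)}\le1+4\ell^{-2}.
$$
For $\ell=2$, let $\mathcal E$ be the group of symmetric matrices over $\z_2$ with even diagonal. By Hensel's lemma, our map carries the uniform distribution on a primitive class modulo $4$ to the uniform distribution on a coset of $4\mathcal E$. So $\beta_2\le4^{m(m+1)/2}2^m$.

The lattice $F$ has at most $(2\sqrt p+1)^m$ vectors of norm $p$. By Lemma \ref{lemmass}, \eqref{weights} and \eqref{rp}, the proportion of $\mathcal N$, by mass, having a part of rank $k$ is at most
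$$
\frac{e^{O(m^2)}p^{m/2}}{r(p)}\,\frac{\mu_{n+1-m}}{\mu_{n+1}}\sum_{d\le p}w(\mathcal C_m(d))\,d^{(n-m)/2}\le\frac{\mu_m\mu_{n+1-m}}{\mu_{n+1}}\,p^{m/2}e^{O(m^2)}n^{O(n)}.
$$
Since $p\le n^{n/2}$, the logarithm of the right hand side is at most
$$
\Big(\frac{m^2}4-\Big(\frac{nm}2-\frac{m^2}4\Big)+\frac{nm}4\Big)\log n+O(nm+n\log n).
$$
For $\sqrt n\le m\le n/3+1$, this is less than $-\frac1{20}nm\log n$. Summing over $k$ proves the lemma.
\end{proof}

Parts of large rank require a different argument. We will realize $N$ as a symmetric tensor on a random lattice. If $N$ is a sum of two parts, then one of them has at most half the trace, and tensors of such small trace are too rare. The next lemma allows us to work with well-conditioned tensors.

\begin{lem}\label{lemW}
Let $\mathcal W$ be the set of $W\in M_n(\rr)$ such that $\tr(WW^t)\le na$ and all singular values of $W$ lie between $\sqrt a/11$ and $3\sqrt a$. Then
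$$
\vol(\mathcal W)\ge\tfrac12\big(\tfrac{10}{11}\big)^{n^2}\omega_{n^2}(na)^{n^2/2}.
$$
\end{lem}

\begin{proof}
A standard Gaussian matrix $G$ of size $n$ satisfies $\|G\|\le(2+o(1))\sqrt n$ and $\tr(GG^t)=(1+o(1))n^2$ with probability tending to $1$. Hence $\|W\|\le3\sqrt a$ on at least half of the ball $\tr(WW^t)\le na$.

In terms of the singular values $\sigma_i$, Lebesgue measure has density proportional to $\prod_{i<l}|\sigma_i^2-\sigma_l^2|$. Adding $\sqrt a/10$ to every $\sigma_i$ does not decrease this density. If we then multiply by $10/11$, the above subset of the ball is carried into $\mathcal W$.
\end{proof}

\begin{thm}\label{thmind}
If $c_0$ is small enough, then almost all $N\in\mathcal N$ are additively indecomposable.
\end{thm}

\begin{proof}
Let $\mathcal B$ be the set of $N\in\mathcal N$ that satisfy the conclusions of Lemmas \ref{lemdualmin} and \ref{lemlowrank} but are not additively indecomposable. We have to show that $w(\mathcal B)=o(w(\mathcal N))$. In this proof, a $\z$-lattice and a fixed Gram matrix of it are denoted by the same letter.

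Let $\mathcal X$ be the space of lattices $\Lambda=X\z^n$ with $0<|\det X|\le1$. We give it the measure induced by Lebesgue measure on a fundamental domain for $GL_n(\z)$. Its total measure is $\zeta(2)\cdots\zeta(n)/n<3/n$. A {\it $k$-frame} of $\Lambda$ is an $n\times k$ matrix whose columns can be extended to a basis for $\Lambda$. For any measurable function $\phi\ge0$ and $1\le k\le n$, we have
\begin{equation}\label{mean}
\int_{\mathcal X}\ \sum_{\text{$k$-frames }Y}\phi(Y)\,d\Lambda\le3\int_{M_{n,k}(\rr)}\phi(Y)\,dY.
\end{equation}
Indeed, for $k=n$ the left hand side is exactly the integral of $\phi$ over $|\det Y|\le1$. For $k<n$, the mean value theorem of Siegel and Rogers (\cite{Si2}, \cite{Ro}) bounds the average of the sum over lattices of covolume $u$ by $u^{-k}\int\phi$. The covolume has probability density $nu^{n-1}$ on $(0,1]$, so the average of $u^{-k}$ is at most $n$.

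By a {\it tensor} on $\Lambda$ we mean a nonzero positive semidefinite symmetric matrix in $\Lambda\otimes\Lambda$. A tensor of rank $k$ has the form $YFY^t$, where $Y$ is a $k$-frame and $F$ is a $\z$-lattice of rank $k$. The class of $F$ is determined by the tensor, and we call it the type of the tensor. For a fixed $F$, each tensor of type $F$ arises from exactly $|O(F)|$ frames.

Let $\Phi(\Lambda)$ be the number of tensors on $\Lambda$ whose type lies in $\mathcal B$ and which are equal to $WW^t$ for some $W\in\mathcal W$. The tensor $XNX^t$ satisfies the latter condition exactly when $XN^{1/2}\in\mathcal W$. In that case $|\det X|\le1$, since $|\det W|\le a^{n/2}=\sqrt p$ on $\mathcal W$. Therefore
\begin{equation}\label{first}
\int_{\mathcal X}\Phi(\Lambda)\,d\Lambda=w(\mathcal B)\,p^{-n/2}\vol(\mathcal W).
\end{equation}
We bound this integral by bounding both $\Phi$ and the measure of the set where $\Phi>0$.

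Suppose that $\Phi(\Lambda)>0$. Then $\Lambda=W(N^{-1/2}\z^n)$ for some $W\in\mathcal W$ and $N\in\mathcal B$, and $N^{-1/2}\z^n$ is isometric to $N^{\#}$. By \eqref{mink},
\begin{equation}\label{deltaL}
\delta(\Lambda)\ge\frac a{121}\,\delta(N^{\#})\ge\frac a{121}\cdot\frac1{20a}=\frac1{2420}.
\end{equation}
Every tensor counted by $\Phi$ has norm at most $81a^2n$ in $\Lambda\otimes\Lambda$. By \eqref{count} and \eqref{tensor},
\begin{equation}\label{mult}
\Phi(\Lambda)\le\exp\big(O(a^2n\log^2n)\big)\le e^{n^2/100},
\end{equation}
if $c_0$ is small enough. We fix such a $c_0$.

Furthermore, $N$ is a sum of two parts, both of rank greater than $n/3$. So $WW^t$ is a sum of two tensors on $\Lambda$ of rank greater than $n/3$. One of them, say $YFY^t$ of rank $k$, has trace at most $na/2$. The inequality of arithmetic and geometric means gives
$$
dF\cdot\det(Y^tY)\le\Big(\frac{na}{2k}\Big)^k.
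$$
Hence $dF\le n^n$ by \eqref{deltaL}. The set of real matrices $Y$ with $\tr(YFY^t)\le na/2$ has volume $(dF)^{-n/2}\omega_{nk}(na/2)^{nk/2}$. By \eqref{mean} and Lemma \ref{lemmass}, the set where $\Phi>0$ thus has measure at most
\begin{equation}\label{support}
3\sum_{n/3<k\le n}\ \sum_{d\le n^n}w(\mathcal C_k(d))\,d^{-n/2}\omega_{nk}\Big(\frac{na}2\Big)^{nk/2}\le n^{O(n)}\max_{n/3<k\le n}T_k,
\end{equation}
where $T_k=\mu_k\,\omega_{nk}(na/2)^{nk/2}$.

By \eqref{stirling}, $\log T_k=\psi(k)+O(n\log n)$, where
$$
\psi(x)=\frac{x^2}4\Big(\log\frac x{2\pi}-\frac32\Big)+\frac{nx}2\log\frac{\pi ea}x.
$$
For $n/3\le x\le n$, we have $\psi'(x)=\frac x2\log n+\frac n2\log\frac an+O(n)$. Integrating and using \eqref{choicep}, we find that
$$
\psi(n)-\psi(k)=(n-k)\Big(\frac k4\log n+\frac n2\log\frac a{\sqrt n}+O(n)\Big)\ge0.
$$
So the right hand side of \eqref{support} is at most $n^{O(n)}T_n$. Combining this with \eqref{first}, \eqref{mult} and Lemma \ref{lemW}, we obtain
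$$
w(\mathcal B)\le\mu_np^{n/2}n^{O(n)}\Big(\frac{11\,e^{1/100}}{10\sqrt2}\Big)^{n^2}.
$$
The number in parentheses is less than $0.8$. The theorem now follows from \eqref{massN}.
\end{proof}

\section{The rank and the number of new $n$-regular $\z$-lattices}

Let $\mathcal I$ be the set of additively indecomposable classes in $\mathcal N$. Then $\mathcal I\subseteq\mathcal S_n$. By Theorem \ref{thmind} and \eqref{massN},
\begin{equation}\label{sizeI}
|\mathcal I|\ge\mu_np^{n/2}n^{-O(n)}\ge\exp\big(\tfrac12n^2\log n-\tfrac12n^2\log\log n-O(n^2)\big).
\end{equation}

\begin{lem}\label{lemone}
Let $N\in\mathcal I$. The image of any representation of $N$ by an orthogonal sum of $\z$-lattices lies in one of the summands. If that summand has rank $n$, then it is equal to the image.
\end{lem}

\begin{proof}
Each nonzero projection to a summand defines a part of $N$, so there is only one such projection. The second assertion holds because $dN$ is prime.
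\end{proof}

Put $t=\lfloor2^{-n}\sqrt p\rfloor$, so that $4^n\le p/t^2\le4^{n+1}$. Let $\mathcal H$ be the set of classes that are equal to $H_t(N)$ for at least two different $N\in\mathcal I$.

\begin{lem}\label{lemH}
We have $|\mathcal H|\ge|\mathcal I|\,e^{-O(n^2)}$.
\end{lem}

\begin{proof}
By Lemma \ref{lemmass} and \eqref{sizeI}, the number of values of the map $H_t$ on $\mathcal I$ is at most
$$
|\mathcal C_{n+1}(t^2)|\le\mu_np^{n/2}2^{-n^2}n^{O(n)}\le\tfrac12|\mathcal I|.
$$
So at least half of $\mathcal I$ is mapped into $\mathcal H$. It remains to show that each fiber has at most $e^{O(n^2)}$ elements.

Let $H=H_t(N)$ with $N\in\mathcal I$. Each member of the fiber over $H$ is isometric to $H\cap\mathbf u^{\perp}$ for some primitive vector $\mathbf u\in H^{\#}$ of norm $p/t^2$. We have $\min(N^{\#})>1$, since a nonzero $\mathbf x\in N^{\#}$ with $Q(\mathbf x)\le1$ would give the part $B(\cdot,\mathbf x)^2$ of $N$. A nonzero vector of $H^{\#}$ either projects to a nonzero vector of $N^{\#}$, or is orthogonal to $N$ and has norm at least $p/t^2$. Hence $\min(H^{\#})>1$. By packing balls, $H^{\#}$ has at most $(2^{n+2}+1)^{n+1}$ vectors of norm $p/t^2$.
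\end{proof}

We can now prove the main result.

\begin{thm}\label{thmmain}
Each of $\log R(n)$, $\log\gamma(n)$ and $\log\log\nu(n)$ is equal to
$$
\tfrac12n^2\log n+O(n^2\log\log n).
$$
The same estimate holds for $\log\rank L$, for all but $o(\nu(n))$ of the classes of primitive new $n$-regular $\z$-lattices $L$.
\end{thm}

\begin{proof}
By \eqref{sizeS}, \eqref{sizeI} and Lemma \ref{lemH}, the logarithms of $|\mathcal S_n|$, $|\mathcal I|$ and $|\mathcal H|$ all have the stated size. We compare the three quantities with these.

By Theorem \ref{thmcrit}, $\mathcal S_n$ is an $n$-universality criterion set. Conversely, the orthogonal sum of the members of any criterion set is $n$-universal. By Lemma \ref{lemone}, that set contains $\mathcal I$. Hence
$$
|\mathcal I|\le\gamma(n)\le|\mathcal S_n|.
$$

Next, let $L$ be a new $n$-regular $\z$-lattice. After scaling, we may assume that $L$ is primitive. By Oh's theorem \cite{Oh2}, $Q_n(L)$ consists either of all $\z$-lattices of rank $n$ or of all even ones. Choose in $L$ one copy of each member of $\mathcal S_n\cap Q_n(L)$, and let $M$ be the sum of these copies. By Theorem \ref{thmcrit}, $Q_n(M)=Q_n(L)$. As $L$ is new, $L=M$. Therefore
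$$
R(n)\le n|\mathcal S_n|.
$$
By Minkowski's second theorem, each member of $\mathcal S_n$ has a basis of vectors of norm $n^{O(n)}$. So $L$ is generated by such vectors. By Lemma \ref{lemJL}, for $3\le r\le n|\mathcal S_n|$, the number of classes of such $L$ with rank at most $r$ is at most
\begin{equation}\label{few}
\exp\big(r\,n^{O(n)}\big).
\end{equation}
In particular, $\log\nu(n)\le|\mathcal S_n|\,n^{O(n)}$.

For the remaining lower bounds, let $\mathcal T$ be any subset of $\mathcal H$, and put
$$
\mathcal I_{\mathcal T}=\{N\in\mathcal I:H_t(N)\in\mathcal T\},\qquad M_{\mathcal T}=\Big(\mathop{\perp}_{H\in\mathcal T}H\Big)\perp\Big(\mathop{\perp}_{K\in\mathcal S_n-\mathcal I_{\mathcal T}}K\Big).
$$
Then $M_{\mathcal T}$ represents all members of $\mathcal S_n$. It has only finitely many sublattices generated by one copy of each member. Let $L_{\mathcal T}$ be a minimal one among them. By Theorem \ref{thmcrit}, $L_{\mathcal T}$ is $n$-universal, and so it is primitive and $n$-regular. By minimality, no proper sublattice of it is $n$-universal. Hence it is new.

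We claim that a lattice $N\in\mathcal I$ is isometric to an orthogonal summand of $L_{\mathcal T}$ if and only if $N\notin\mathcal I_{\mathcal T}$. First, suppose that $N\notin\mathcal I_{\mathcal T}$. By Lemma \ref{lemglue}, no $H\in\mathcal T$ represents $N$. By Lemma \ref{lemone}, the only copy of $N$ in $M_{\mathcal T}$ is then the summand $N$ itself. This summand must lie in $L_{\mathcal T}$, and so it splits $L_{\mathcal T}$.

Now, suppose that $H=H_t(N)\in\mathcal T$. Choose $N'\in\mathcal I$, different from $N$, with $H_t(N')=H$. By the same two lemmas, every copy of $N$ or $N'$ in $M_{\mathcal T}$ lies in the summand $H$. If a copy of $N$ split $L_{\mathcal T}$, then by Lemma \ref{lemone} a copy of $N'$ in $L_{\mathcal T}$ would be orthogonal to it. This is impossible, since $\rank H=n+1<2n$. The claim is proved.

Taking $\mathcal T=\emptyset$, we see that every member of $\mathcal I$ is a component of $L_{\emptyset}$. Hence
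$$
R(n)\ge n|\mathcal I|.
$$
The claim also shows that the class of $L_{\mathcal T}$ determines $\mathcal T$. Hence
$$
\nu(n)\ge2^{|\mathcal H|}.
$$
Finally, by \eqref{few}, only $\exp(o(|\mathcal H|))=o(\nu(n))$ classes have rank at most $|\mathcal H|e^{-n^2}$. This proves the last assertion.
\end{proof}

\begin{rmk}
Let $D(n)$ be the least integer such that the $\z$-lattices of rank $n$ with discriminant at most $D(n)$ form an $n$-universality criterion set. The fifteen theorem says that $D(1)=15$. Since every criterion set contains $\mathcal I$, we have $D(n)\ge p$. Together with Theorem \ref{thmcrit}, this gives
$$
\frac{c_0\sqrt n}{2\log n}\le D(n)^{1/n}\le2C_1\sqrt n\log n
$$
for all large $n$. Both logarithmic factors come from the factor $t_m$ in Theorem \ref{thmRS}, and so does the factor $\log\log n$ in Theorem \ref{thmmain}.
\end{rmk}

\end{document}
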